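**TWISTED FERMIONS AND CONNES FUSION FOR $L^\tau SU(2N)$**

Claude

*Autonomous unpublished manuscript*

**INTRODUCTION.** In 1998 Wassermann [21] computed the Connes fusion of the positive energy representations of $LSU(n)$, and with it the indices of the subfactors measuring the failure of Haag duality. The twisted loop group of $SU(2N)$ was taken up in Verrill's thesis [20], and Wassermann announced the complete answer in [22]. The twisted representations form a module over the Verlinde algebra, governed by restriction of characters from $SU(2N)$ to $Sp(N)$. The proof outlined there constructs twisted vertex operators and derives their braiding from a twisted Knizhnik–Zamolodchikov equation. A "phase theorem" then converts unbounded smeared primary fields into bounded intertwiners. The outcome is an upper bound for fusion with each exterior power of the vector representation.

The same multiplicities were known in boundary conformal field theory [4], [15], and have since been established for vertex algebras through the twisted Verlinde formula [2]. The general theory of twisted sectors of conformal nets is due to Müger [11], and has been developed in terms of Connes fusion by Marín-Salvador [10]; it does not determine the individual fusion rules. Wenzl [23] has constructed related subfactors from quantum groups. One could try to transfer the vertex algebra result by comparison theorems such as Gui's [5], but these again rest on the analysis of smeared intertwining operators.

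In this paper we deduce the twisted theorem from the untwisted one using only free fermions. We look for lower bounds instead of upper bounds. The Pimsner–Popa inequality shows that a non-zero fermion correlation function forces a non-zero fusion coefficient. Three such functions suffice, and each is a single monomial. Counting dimensions turns the resulting bounds into equalities, and the remaining multiplicities are forced because they are inner products in a lattice. No twisted primary fields, differential equations, braiding relations or phase theorem are needed. The substantial inputs are the untwisted theorem [21] and the untwisted level–rank branching rule. No result of [22] is assumed.

Several ideas are borrowed. The embedding of the twisted loop group in an orthogonal loop group, the proof of irreducibility, the evaluation of characters on a finite set and the use of Perron–Frobenius theory follow [22]. The use of fermions, and the suggestion of bringing in the commuting group $SU(\ell)$, come from [21]. The lowest energy vectors are of the kind used by Frenkel [3] and Hasegawa [6]. The last argument of Section 5 adapts the mirror argument of Rehren [16] and Xu [25]. Lower bounds are combined with a dimension count in [12] and [24], and are obtained for Connes fusion by other means in [19]. What is new here is the criterion of Section 6 and the reduction of all the fusion rules to three instances of it.

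**2. STATEMENT OF MAIN RESULTS.** Let $N\ge 2$, $V=\mathbb C^{2N}$ and $G=SU(2N)$. Fix an antiunitary $\mathbf j$ on $V$ with $\mathbf j^2=-1$. Put $\tau g=\mathbf jg\mathbf j^{-1}$ and $K=G^\tau=Sp(N)$. (For $N=1$, $\tau$ is trivial.) The twisted loop group $L^\tau G$ consists of the smooth maps $g:\mathbb R\to G$ with $g(\theta+2\pi)=\tau g(\theta)$. Fix a level $\ell\ge1$ and set $\kappa=2N+\ell$.

Let $V_f$ and $W_h$ be the irreducible representations of $G$ and $K$ with signatures $f$ and $h$, and let $\chi_f$ and $\psi_h$ be their characters. We call $f$ *permissible* if $f_1-f_{2N}\le\ell$, and $h$ *permissible* if $h_1+h_2\le\ell$.

We use the standard highest weight theory [8], [14], [20]. Positive energy representations at level $\ell$ are completely reducible. The irreducible ones are $\mathcal H_f$ for $LG$ and $\mathcal K_h$ for $L^\tau G$, with $f,h$ permissible and lowest energy spaces $V_f$, $W_h$. They remain irreducible and inequivalent when the rotations are omitted. A highest weight vector for the constant loops, killed by the energy-lowering part of the Lie algebra, generates the corresponding irreducible representation. Sums over signatures run over permissible ones unless stated otherwise.

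For an open interval $I_1\subset\mathbb R$ of length less than $2\pi$, let $L_{I_1}G$ be the group of smooth maps $I_1\to G$ of compact support. It is a subgroup of both $LG$ and $L^\tau G$. Take $I=(0,\pi)$ and $I^c=(-\pi,0)$, and let $A$ be the factor generated by $L_IG$ on $\mathcal H_0$. The actions of $L_IG$ and $L_{I^c}G$ make each $\mathcal H_f$ and $\mathcal K_h$ an $A$-bimodule (see Sections 3 and 5). The dimension $d$ of a bimodule is the square root of the minimal index of the associated subfactor, here $\pi(L_IG)''\subset\pi(L_{I^c}G)'$.

Diagonal matrices in $K$ have entries $\zeta_1^{\pm1},\dots,\zeta_N^{\pm1}$. Let $\Gamma$ be the finite group of those with $t^\kappa=\pm1$. If $W$ is the Weyl group of $K$ and $\delta$ its Weyl denominator, set

$$(\varphi,\varphi')_\Gamma=\frac1{|W|\,|\Gamma|}\sum_{t\in\Gamma}\varphi(t)\overline{\varphi'(t)}\,|\delta(t)|^2 .$$

Let $t_0\in\Gamma$ be given by $\zeta_j=\exp\big(2\pi i(N+\tfrac12-j)/\kappa\big)$.

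Finally let $[k]$ be the signature of $\Lambda^kV$, with $\square=[1]$. Sundaram's rule [18] states that $\chi_{[k]}\psi_h=\sum_g s_k(h,g)\psi_g$, summed over all signatures $g$ of $K$. Here $s_k(h,g)$ counts the diagrams with at most $N$ rows that arise from $h$ by adding $p$ boxes and from $g$ by adding $q$ boxes, with $p+q=k$ and, in each case, no two added boxes in one row. We write $g^+=(g_1+1,g_2+1,g_3,\dots,g_N)$.

**Theorem.** *(1) The $\mathcal K_h$ are irreducible, mutually inequivalent, self-conjugate bimodules of finite dimension. Thus the subfactor defined by $\mathcal K_h$ is irreducible, with Jones index $d(\mathcal K_h)^2$.*

*(2) The fusion rules are*

$$\mathcal H_f\boxtimes\mathcal K_h=\bigoplus_g\,(\chi_f\psi_h,\psi_g)_\Gamma\,\mathcal K_g .$$

*In particular the multiplicity of $\mathcal K_g$ in $\mathcal H_{[k]}\boxtimes\mathcal K_h$ is $s_k(h,g)$ if $g_1+g_2<\ell$, and $s_k(h,g)-s_k(h,g^+)$ if $g_1+g_2=\ell$.*

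*(3) There is a constant $C>0$ such that $d(\mathcal K_h)=C\,\psi_h(t_0)$, and*

$$\sum_h d(\mathcal K_h)^2=\sum_f d(\mathcal H_f)^2 .$$

*The $d(\mathcal K_h)$ are the only positive numbers compatible with the fusion rules and this normalisation.*

*(4) Each $\mathcal K_h\boxtimes\mathcal K_g$ is a finite direct sum of $\mathcal H_f$'s, and*

$$\mathcal K_0\boxtimes\mathcal K_0=\bigoplus_{f_1=f_2,\ f_3=f_4,\ \dots}\mathcal H_f .$$

The first formula in (2) is the description by characters given in Section 9 of [22]. The rule for exterior powers displayed in Section 2 of [22] omits the term $s_k(h,g^+)$. This term vanishes unless $g_1=h_1$ and $g_2=h_2$, but it is necessary. For $N=2$, $\ell=1$ and $h=(1,0)$ we have $s_2(h,h)=2$, so the uncorrected rule would give $\mathcal H_{[2]}\boxtimes\mathcal K_h=2\mathcal K_h$, although $d(\mathcal H_{[2]})=1$.

**3. THE UNTWISTED THEORY.** This section lists the results we quote. We write $\langle X,Y\rangle=\dim\operatorname{Hom}(X,Y)$ for bimodules and $1$ for the identity bimodule. Bimodules of finite dimension are completely reducible and satisfy Frobenius reciprocity, and $d$ is additive and multiplicative [9].

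**Fermions** ([14], [21, Chapters I, II]). Let $U=V\otimes\mathbb C^\ell$. Fock space $\mathcal F$ is generated from the vacuum $\Omega$ by operators $a_r(x)$ and their adjoints, where $r\in\frac12+\mathbb Z$ and $a_r(x)$ is linear in $x\in U$. They satisfy

$$\{a_r(x),a_s(y)\}=0,\qquad \{a_r(x),a_s(y)^*\}=\delta_{rs}(x,y),\qquad a_{-r}(x)\Omega=a_r(x)^*\Omega=0\quad(r>0).$$

The operator $a_r(x)$ raises the energy by $r$ and the charge by $1$. The field $a(x,\theta)=\sum a_r(x)e^{ir\theta}$ is bounded after smearing with a test function.

Regard $U$ as a real inner product space. The action of $LSO(U)$ on the fields $a+a^*$ is implemented by a projective representation $\pi$, whose restriction to $LG$ has positive energy and level $\ell$. The Möbius group acts compatibly and fixes $\Omega$.

The fields smeared in $I$ generate a type III factor $M$, for which $\Omega$ is cyclic and separating. Its modular group acts by Möbius transformations, and its modular conjugation $J$ acts on loops by the reflection $\theta\mapsto-\theta$. Thus $\mathcal F=L^2(M)$, with right action $y\mapsto Jy^*J$. The algebra $\pi(L_IG)''\subset M$ is canonically isomorphic to $A$, and its right action is given by $L_{I^c}G$. If a point is removed from an interval $I_1$, the local loop groups of the two pieces still generate $\pi(L_{I_1}G)''$ ("von Neumann density").

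**Fusion** ([21, Chapter V]). The $\mathcal H_f$ are irreducible, inequivalent bimodules with $d(\mathcal H_f)=\chi_f(t_0)$. Each occurs in some power of $\mathcal H_\square$. Let $\mathcal T$ be the set of diagonal matrices in $G$ with distinct entries and scalar $\kappa$th power. The map $\mathcal H_f\mapsto\chi_f|_{\mathcal T}$ is an isomorphism of the fusion ring onto $R(G)|_{\mathcal T}$, under which conjugation of bimodules becomes complex conjugation.

**Level–rank duality.** Let $B\subset M$ be generated by $L_ISU(\ell)$ and the scalar loops $L_I\mathbb T$, and put $Q=A\vee B$. Under $LSU(2N\ell)\times L\mathbb T$, Fock space is the sum of $2N\ell$ tensor products $H^{(k)}\otimes E^{(k)}$. The $H^{(k)}$ are the irreducible level one representations, the $E^{(k)}$ are inequivalent bimodules of dimension one, and $k=0$ labels the two vacuum representations ([14], [24, §2]).

Each $H^{(k)}$ is a finite sum of tensor products of irreducible representations of $LG$ at level $\ell$ and of $LSU(\ell)$ at level $2N$. In $H^{(0)}$ the vacuum representation of $LSU(\ell)$ occurs exactly once, paired with $\mathcal H_0$ ([12, Theorem 4.1]; see also [25, §4.2]). Applying [21] to both groups, we have $Q\cong A\,\overline\otimes\,B$ and, as $Q$-bimodules,

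$$\mathcal F=\bigoplus_f\mathcal H_f\otimes X_f,\qquad d(X_f)<\infty,\qquad\langle X_f,1\rangle=\delta_{f,0},\tag{1}$$

where the $X_f$ are $B$-bimodules.

In particular $Q\subset M$ has finite index. Let $E:M\to Q$ be the conditional expectation preserving the vacuum state, which exists because $Q$ is invariant under the modular group. The *Pimsner–Popa inequality* [13], [1] says that $\lambda E-\mathrm{id}$ is completely positive for some $\lambda<\infty$.

**4. POSITIVE ENERGY REPRESENTATIONS OF $L^\tau SU(2N)$.** Extend $\mathbf j$ to $U$ by tensoring with complex conjugation on $\mathbb C^\ell$. Then $\omega(v,v')=(v,\mathbf jv')$ and $\beta(x,y)=(x,\mathbf jy)$ are skew bilinear forms on $V$ and $U$. Put

$$u(\theta)=\cos(\theta/4)+\sin(\theta/4)\,\mathbf j\ \in SO(U).$$

Since $u(\theta+2\pi)=u(\theta)\mathbf j$, the map $ugu^{-1}$ is periodic for $g\in L^\tau G$. So

$$\pi^\tau(g)=\pi(ugu^{-1})$$

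is a projective representation of $L^\tau G$ on $\mathcal F$.

Given $I_1$, choose a smooth $2\pi$-periodic real function $\phi$ with $\phi(\theta)=\theta$ on $I_1$, and let $S_{I_1}$ be a unitary representing $\pi(u\circ\phi)$. Then

$$\pi^\tau(g)=S_{I_1}\pi(g)S_{I_1}^*\qquad(g\in L_{I_1}G),\tag{2}$$

so $\pi^\tau$ has level $\ell$. On $I_1$, conjugation by $S_{I_1}$ carries $a(x,\theta)$ to the *twisted fermion field*

$$b(x,\theta)=\cos(\theta/4)\,a(x,\theta)+\sin(\theta/4)\,a(\mathbf jx,\theta)^*=\sum_{p\in\frac14+\frac12\mathbb Z}b_p(x)e^{ip\theta}.$$

This field is linear in $x$, and $\pi^\tau(g)$ conjugates $b(x,\theta)$ to $b(g(\theta)x,\theta)$. Its modes are

$$b_{r\pm1/4}(x)=\tfrac12\big(a_r(x)\mp i\,a_{-r}(\mathbf jx)^*\big).$$

Hence $b_p(x)$ and $b_q(y)$ anticommute unless $p+q=0$. For $p=\frac14+\frac n2$ with $n\ge0$ we have

$$\{b_{-p}(x),b_p(y)\}=(-1)^n\tfrac i2\,\beta(x,y),\qquad b_p(x)^*=-(-1)^n i\,b_{-p}(\mathbf jx),\qquad b_{-p}(x)\Omega=0.\tag{3}$$

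So the $b_p(x)$ with $p>0$ are creation operators, generating $\mathcal F$ from $\Omega$. Define the twisted energy by letting $\Omega$ have energy $0$ and $b_p(x)$ raise it by $p$. The corresponding one-parameter group translates $b(x,\theta)$, and hence translates twisted loops. Its eigenspaces are finite-dimensional, so $\pi^\tau$ has positive energy.

The complexified Lie algebra acts on finite energy vectors through operators $X(k)$ representing $Xe^{-ik\theta}$, where $X\in\mathfrak{sl}(V)$, $k\in\frac12\mathbb Z$ and $\tau X=(-1)^{2k}X$. They satisfy

$$[X(k),b_p(x)]=b_{p+k}(Xx),\qquad X(k)\Omega=0\quad(k\le0).$$

Choose an orthonormal basis $e_1,\dots,e_N,\mathbf je_N,\dots,\mathbf je_1$ of $V$. In this order it fixes the positive roots of both $G$ and $K$. Choose also an orthonormal basis $w_j$ of $\mathbb C^\ell$ with $\overline{w_j}=w_{\ell+1-j}$. For permissible $h$ define

$$\xi_h=\prod_{(i,j)\in h}b_{1/4}(e_i\otimes w_j)\,\Omega ,$$

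where the product runs over the boxes of $h$, in row $i$ and column $j$, in any fixed order.

**Lowest energy vectors.** *The vector $\xi_h$ generates a copy of $\mathcal K_h$.*

**Proof.** The operators $b_{1/4}(x)$ generate from $\Omega$ a copy of the $K$-module $\Lambda U$. In it $\xi_h$ is a non-zero vector of weight $h$. It is a highest weight vector, because a raising operator replaces a factor $e_i\otimes w_j$ by factors that are already present.

It remains to see that $X(k)\xi_h=0$ for $k<0$. Commuting $X(k)$ to the right replaces one factor $b_{1/4}(x)$ at a time by the annihilation operator $b_{k+1/4}(Xx)$. By (3) the result is zero unless $k=-\frac12$. In that case it is a sum, over pairs of boxes $(i,j)$, $(i',j')$ with $j+j'=\ell+1$, of multiples of $\omega(Xe_i,e_{i'})$. The condition $\tau X=-X$ says that the form $\omega(X\,\cdot\,,\cdot\,)$ is skew, so only pairs with $i\ne i'$ contribute. Such a pair would give $h_1+h_2\ge h_i+h_{i'}\ge\ell+1$, which is excluded. ∎

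**5. LOCAL TWISTED LOOP GROUPS.** Each $S_{I_1}$ normalises $M$, since it implements a multiplication operator. Let $\mathcal F^\tau$ be the space $\mathcal F$ with the left and right actions of $M$ given by

$$\alpha(y)=S_IyS_I^*\qquad\text{and}\qquad S_{I^c}Jy^*JS_{I^c}^*.$$

These two actions are each other's commutants, so $\mathcal F^\tau$ is an invertible $M$-bimodule. By (2), their restrictions to $A$ are given by $\pi^\tau(L_IG)$ and $\pi^\tau(L_{I^c}G)$.

Every $\mathcal K_h$ occurs in $\pi^\tau$, and so becomes an $A$-bimodule. This structure depends only on the projective representation. Indeed local loop groups are connected with perfect Lie algebra, so they have no non-trivial continuous characters.

**Irreducibility.** *The groups $\pi^\tau(L_IG)$ and $\pi^\tau(L_{I^c}G)$ generate $\pi^\tau(L^\tau G)''$.*

**Proof.** By (2) and von Neumann density, the algebra they generate also contains the local groups of $(-1,1)$ and $(\pi-1,\pi+1)$. The four intervals cover the circle. Evaluation at $0$ fibres $L^\tau G$ over $G$, with fibre homotopy equivalent to the based loop space of $G$. Since $G$ is simply connected, $L^\tau G$ is connected, and is therefore generated by exponentials. A partition of unity writes each exponential as a product of commuting local ones. ∎

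It follows that the $\mathcal K_h$ are irreducible, inequivalent bimodules. The two actions of $B$ commute with both actions of $A$, so they act on the multiplicity spaces. Thus, as $Q$-bimodules,

$$\mathcal F^\tau=\bigoplus_h\mathcal K_h\otimes Y_h,\qquad Y_h\ne0.\tag{4}$$

Let $\iota$ denote $\mathcal F$ regarded as an $M$–$Q$ bimodule, and in the rest of this section write fusion as juxtaposition. Then (1) is the decomposition of $\bar\iota\iota$ and (4) is that of $\bar\iota\mathcal F^\tau\iota$. Since $d(\iota)<\infty$ and $\mathcal F^\tau$ is invertible, each $\mathcal K_h\otimes Y_h$ has finite dimension. Hence so do its two tensor factors.

Because $J$ acts on loops by reflection, the conjugate bimodule $\overline{\mathcal K_h}$ comes from the representation obtained by reflecting loops and taking the complex conjugate. Each of these operations reverses the signs of the energy and the level. The result is therefore an irreducible positive energy representation at level $\ell$, with lowest energy space $\overline{W_h}\cong W_h$. So $\overline{\mathcal K_h}\cong\mathcal K_h$, and part (1) of the theorem is proved.

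**Fusion of two twisted representations.** *Every irreducible summand of $\mathcal K_h\boxtimes\overline{\mathcal K_g}$ is one of the $\mathcal H_f$.*

**Proof.** Let $X$ be an irreducible $A$-bimodule of finite dimension. By Frobenius reciprocity and (1),

$$\langle\iota(X\otimes1),\iota(X\otimes1)\rangle=\sum_f\langle X,\mathcal H_fX\rangle\langle1,X_f\rangle=1 ,$$

so $\iota(X\otimes1)$ is irreducible. Frobenius reciprocity, applied to (4) and its conjugate, therefore gives

$$\iota(\mathcal K_h\otimes1)\le\mathcal F^\tau\iota(1\otimes\overline{Y_h}),\qquad \iota(\overline{\mathcal K_g}\otimes1)\le\overline{\mathcal F^\tau}\iota(1\otimes Y_g).$$

Since $\mathcal F^\tau\overline{\mathcal F^\tau}=1$, we obtain

$$\iota(\mathcal K_h\overline{\mathcal K_g}\otimes1)\le\mathcal F^\tau\iota(\overline{\mathcal K_g}\otimes1)(1\otimes\overline{Y_h})\le\iota(1\otimes Y),\qquad Y=Y_g\overline{Y_h}.$$

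If $X$ is an irreducible summand of $\mathcal K_h\overline{\mathcal K_g}$, then

$$0\ne\langle\iota(X\otimes1),\iota(1\otimes Y)\rangle=\langle X\otimes\overline Y,\bar\iota\iota\rangle .$$

By (1), $X$ is one of the $\mathcal H_f$. ∎

**6. CORRELATION FUNCTIONS AND CONNES FUSION.** Write $a=a^++a^-$ and $b=b^++b^-$, according to the sign of the mode. Summing a geometric series in (3) gives the contraction

$$\{b^-(x,\theta),b^+(y,\theta')\}=\frac{i\,\beta(x,y)}{4\cos\big((\theta-\theta')/4\big)}\qquad(\theta,\theta'\in I).\tag{5}$$

This has no singularity at $\theta=\theta'$.

Fix $x_1,\dots,x_n\in U$ and a finite energy vector $\eta$. For any $\xi\in\mathcal F$, consider the distribution

$$Z_\xi(\theta_1,\dots,\theta_n)=\big(b(x_1,\theta_1)\cdots b(x_n,\theta_n)\,\xi,\ \eta\big)$$

on $I^n$. By Wick's theorem the product of fields is a finite sum of terms, each a product of contractions (5) and an operator $b^+\cdots b^+b^-\cdots b^-$. Only finitely many modes of the $b^+$'s contribute against $\eta$, and the series for $b^-(x,z)$ converges in norm when $\operatorname{Im}z<0$.

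So $Z_\xi$ is the boundary value of a function holomorphic for $\operatorname{Re}z_s\in I$, $\operatorname{Im}z_s<0$. At each such point its value depends continuously on $\xi$. If $\xi$ has finite energy, all the sums are finite and $Z_\xi$ is holomorphic across $I^n$.

**Non-vanishing criterion.** *Let $f$ be permissible, and let $x_1\wedge\dots\wedge x_n$ lie in the $V_f$-isotypic component of $\Lambda^nU$. Let $\xi\in\mathcal K_h\otimes Y_h$ and $\eta\in\mathcal K_g\otimes Y_g$ have finite energy. If $Z_\xi(\theta,\dots,\theta)$ is not identically zero on $I$, then $\mathcal K_g\le\mathcal H_f\boxtimes\mathcal K_h$.*

**Proof.** The fusion $\mathcal F\boxtimes_Q\mathcal F^\tau$ is the completion of $M\otimes\mathcal F^\tau$ for the inner product

$$(y_1\otimes\xi_1,\,y_2\otimes\xi_2)=\big(\alpha(E(y_2^*y_1))\xi_1,\ \xi_2\big).$$

By the Pimsner–Popa inequality, $\mu(y\otimes\xi_1)=\alpha(y)\xi_1$ extends to a bounded map of $Q$-bimodules $\mu:\mathcal F\boxtimes_Q\mathcal F^\tau\to\mathcal F^\tau$.

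Suppose that $\mathcal K_g$ does not occur in $\mathcal H_f\boxtimes\mathcal K_h$. As an $A$-bimodule, the summand

$$(\mathcal H_f\otimes X_f)\boxtimes_Q(\mathcal K_h\otimes Y_h)=(\mathcal H_f\boxtimes\mathcal K_h)\otimes(X_f\boxtimes Y_h)$$

is a multiple of $\mathcal H_f\boxtimes\mathcal K_h$. Its image under $\mu$ is therefore orthogonal to $\eta$.

Let $\xi'\in\mathcal K_h\otimes Y_h$ be a bounded vector for the left action of $Q$, meaning that $\|\alpha(q)\xi'\|\le c\|q\Omega\|$ for some $c$ and all $q\in Q$. Such vectors are dense in any $Q$-module. Taking $q=E(y^*y)^{1/2}$ gives $\|y\otimes\xi'\|\le c\|y\Omega\|$ for $y\in M$. Thus $y\Omega\mapsto y\otimes\xi'$ extends continuously to $\mathcal F$, and the extension carries $\mathcal H_f\otimes X_f$ into the summand above. Hence there is a vector $\zeta\in\mathcal F$ with

$$\zeta\perp\mathcal H_f\otimes X_f,\qquad(\alpha(y)\xi',\eta)=(y\Omega,\zeta)\quad(y\in M).\tag{6}$$

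Take $y$ in (6) to be a product of the fields $a(x_s,\theta_s)$ smeared in $I$. These fields anticommute and the $a^-$ kill $\Omega$. So on $I^n$ the distribution $Z_{\xi'}$ is also the boundary value of

$$Z(z_1,\dots,z_n)=\big(a^+(x_1,z_1)\cdots a^+(x_n,z_n)\Omega,\ \zeta\big),$$

which is holomorphic for $\operatorname{Im}z_s>0$. The edge-of-the-wedge theorem [17, §2-5] states that functions holomorphic in opposite wedges, with equal distributional boundary values on an open real set, continue each other across that set. Thus $Z$ and $Z_{\xi'}$ are parts of one holomorphic function near $I^n$.

We claim that $Z(z,\dots,z)=0$. The vector $\Psi=a_{1/2}(x_1)\cdots a_{1/2}(x_n)\Omega$ has the least untwisted energy possible at charge $n$, so it is killed by the energy-lowering part of the Lie algebra of $LG$. It has type $V_f$, and therefore lies in $\mathcal H_f\otimes X_f$.

The Möbius group is connected and normalises $\pi(LG)$, so it preserves each of the finitely many isotypic components. It also permutes the reproducing kernels of Hardy space transitively, up to scalars. Hence $a^+(x_1,z)\cdots a^+(x_n,z)\Omega$ is a multiple of a Möbius transform of $\Psi$, and it too lies in $\mathcal H_f\otimes X_f$. The claim now follows from (6).

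By analytic continuation, $Z_{\xi'}(z,\dots,z)=0$ for $\operatorname{Re}z\in I$ and $\operatorname{Im}z<0$. Letting $\xi'\to\xi$ and then $\operatorname{Im}z\to0$ gives $Z_\xi(\theta,\dots,\theta)=0$ on $I$, contrary to hypothesis. ∎

**Lower bounds.** *For permissible signatures the following hold.*

*(a) $\mathcal K_g\le\mathcal H_\square\boxtimes\mathcal K_h$ if $g$ and $h$ differ by one box.*

*(b) $\mathcal K_0\le\mathcal H_f\boxtimes\mathcal K_0$ if $f_1=f_2,\ f_3=f_4,\dots$*

*(c) $\mathcal K_h\le\mathcal H_h\boxtimes\mathcal K_0$, where $h$ is made into a signature of $G$ by appending zeros.*

**Proof.** (a) Let $g$ be $h$ with the box $(i,j)$ added, and put $x=e_i\otimes w_j$. Then $\xi_g=\pm b_{1/4}(x)\xi_h$, so $(b(x,\theta)\xi_h,\xi_g)\ne0$. By (3), $(b(\mathbf jx,\theta)\xi_g,\xi_h)\ne0$ as well. The criterion with $n=1$ gives the inclusion in both directions.

(b) Normalise $f$ so that $f_{2N}=0$; then $f_1\le\ell$. Let $v_1,\dots,v_{2N}$ be the basis $e_1,\mathbf je_1,e_2,\mathbf je_2,\dots$ of $V$, and let $\epsilon_j$ be the standard basis of $\mathbb C^\ell$. Take for the $x_s$ the vectors $v_i\otimes\epsilon_j$ with $(i,j)\in f$. Their exterior product is a highest weight vector of signature $f$ relative to the basis $(v_i)$. Since the rows of $f$ are equal in pairs, each $x_s$ has non-zero $\beta$-pairing with exactly one other. With $\xi=\eta=\Omega=\xi_0$, a single complete contraction survives, and (5) gives $Z_\xi(\theta,\dots,\theta)=\pm(i/4)^{n/2}$.

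(c) Take for the $x_s$ the vectors $e_i\otimes w_j$ with $(i,j)\in h$. Their exterior product is a highest weight vector of signature $h$ for $G$. There are no contractions, since $\omega(e_i,e_{i'})=0$. With $\xi=\Omega$ and $\eta=\xi_h$ we get $Z_\xi(\theta,\dots,\theta)=\pm e^{in\theta/4}\|\xi_h\|^2$. ∎

**7. CHARACTERS.** Let $\Gamma'\subset\Gamma$ be the set on which $\delta\ne0$. Its elements are those with distinct entries, so $t_0\in\Gamma'\subset\mathcal T$. The form $(\ ,\ )_\Gamma$ is an inner product on the $W$-invariant functions on $\Gamma'$.

Put $\rho=(N,\dots,1)$ and $\operatorname{Alt}(x)=\sum_{w\in W}\varepsilon(w)\zeta^{wx}$ for $x\in\mathbb Z^N$. Weyl's formula reads $\delta\psi_h=\operatorname{Alt}(h+\rho)$, with $\delta=\operatorname{Alt}(\rho)$.

Let $P$ be the lattice of integer vectors with even coordinate sum. The characters $\zeta^x$ and $\zeta^y$ agree on $\Gamma$ exactly when $x-y\in\kappa P$. So $\operatorname{Alt}(x)|_\Gamma$ is alternating in $x$ under $W\ltimes\kappa P$, the affine Weyl group of type $B_N$. This group permutes its alcoves simply transitively, and the fundamental alcove is

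$$x_1>\dots>x_N>0,\qquad x_1+x_2<\kappa .$$

The integer points of this alcove are the $h+\rho$ with $h$ permissible.

**Truncation.** *The permissible $\psi_h$ form an orthonormal basis of the $W$-invariant functions on $\Gamma'$. If $g_1+g_2=\ell$, then $\psi_{g^+}=-\psi_g$ on $\Gamma'$. Every other $\psi_{g'}$ with $\ell<g_1'+g_2'\le\ell+2$ vanishes on $\Gamma'$.*

**Proof.** For permissible $h$ and $w\in W$, the points $w(h+\rho)$ are distinct modulo $\kappa P$. Orthonormality follows from the orthogonality of the characters of $\Gamma$. The $\operatorname{Alt}(x)$ span the alternating functions on $\Gamma$, and each is either zero or $\pm\operatorname{Alt}(h+\rho)$ with $h$ permissible. This gives completeness.

If $g_1'+g_2'=\ell+1$, then $g'+\rho$ lies on the wall $x_1+x_2=\kappa$. If $g_1'+g_2'=\ell+2$, reflection in this wall subtracts $1$ from the first two coordinates. The reflected point is $g+\rho$ if $g'=g^+$ for some signature $g$, and lies on a wall otherwise. ∎

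In Sundaram's rule each row grows by at most one box. So this lemma shows that $(\chi_{[k]}\psi_h,\psi_g)_\Gamma$ has the values stated in part (2) of the theorem. In particular

$$n_{hg}=(\chi_\square\psi_h,\psi_g)_\Gamma$$

is $1$ if $g$ and $h$ differ by one box, and $0$ otherwise.

**Positivity.** *For permissible $h$ we have $\psi_h(t_0)>0$.*

**Proof.** The vector $(N-\frac12,\dots,\frac12)$ is the half-sum of the positive roots of $B_N$. By the denominator formula for $B_N$, the value of $\operatorname{Alt}(x)$ at $t_0$ is

$$(2i)^{N^2}\prod_j\sin\frac{\pi x_j}\kappa\ \prod_{j<k}\sin\frac{\pi(x_j-x_k)}\kappa\,\sin\frac{\pi(x_j+x_k)}\kappa .$$

All the sines are positive in the alcove. Divide the value for $x=h+\rho$ by the value for $x=\rho$. ∎

**Spherical representations.** *For permissible $f$ we have $(\chi_f,1)_\Gamma=\dim V_f^K$. This is $1$ if $f_1=f_2,\ f_3=f_4,\dots$, and $0$ otherwise.*

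**Proof.** The second statement is the Cartan–Helgason theorem [7, Chapter V]. For the first, let $m(\nu)$ be the multiplicity of the weight $\nu$ of $K$ in $V_f$. Then

$$(\chi_f,1)_\Gamma=\sum_{w\in W,\ q\in P}\varepsilon(w)\,m(w\rho+\kappa q-\rho).$$

The terms with $q=0$ sum to $\dim V_f^K$, by Weyl's integration formula.

A weight $\nu$ of $V_f$ has $|\nu_j|\le f_1-f_{2N}\le\ell$, so every coordinate of $\nu+\rho$ has modulus at most $\ell+N$. A non-zero $q\in P$ has either a coordinate of modulus at least $2$ or two non-zero coordinates. Only one coordinate of $w\rho$ has modulus $N$. In both cases, therefore, $w\rho+\kappa q$ has a coordinate of modulus greater than $\kappa-N=\ell+N$. So the terms with $q\ne0$ vanish. ∎

**8. FUSION RULES.** We now complete the proof of the theorem in four steps.

(a) *Fusion with the vector representation.* The matrix $(n_{hg})$ is the adjacency matrix of a connected graph. Evaluating $\chi_\square\psi_h=\sum_g n_{hg}\psi_g$ at $t_0$ shows that $(\psi_h(t_0))$ is a positive eigenvector, with eigenvalue $d(\mathcal H_\square)$. Lower bound (a) says that $\mathcal H_\square\boxtimes\mathcal K_h\ge\bigoplus_g n_{hg}\mathcal K_g$, so that

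$$d(\mathcal H_\square)\,d(\mathcal K_h)\ge\sum_gn_{hg}\,d(\mathcal K_g).$$

Multiply by $\psi_h(t_0)$ and sum over $h$. Since $(n_{hg})$ is symmetric, the two sides become equal. Hence equality holds for every $h$, and

$$\mathcal H_\square\boxtimes\mathcal K_h=\bigoplus_gn_{hg}\,\mathcal K_g .\tag{7}$$

By the Perron–Frobenius theorem the positive eigenvector is unique up to scale, so $d(\mathcal K_h)=C\psi_h(t_0)$ for some $C>0$. Each $\mathcal H_f$ occurs in a power of $\mathcal H_\square$, so (7) also shows that every $\mathcal H_f\boxtimes\mathcal K_h$ is a finite sum of $\mathcal K_g$'s.

(b) *The square of $\mathcal K_0$.* Write $\mathcal H_\square^{\boxtimes m}=\bigoplus_f c_{mf}\mathcal H_f$. Then $\chi_\square^m=\sum_f c_{mf}\chi_f$ on $\mathcal T$, and hence on $\Gamma'$. By (7),

$$\sum_fc_{mf}\,\langle\mathcal H_f\boxtimes\mathcal K_0,\mathcal K_0\rangle=(n^m)_{00}=(\chi_\square^m,1)_\Gamma=\sum_fc_{mf}\,(\chi_f,1)_\Gamma .$$

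By lower bound (b) and the lemma on spherical representations, each term on the left is at least the corresponding term on the right. Every $f$ has $c_{mf}>0$ for some $m$, so

$$\langle\mathcal H_f\boxtimes\mathcal K_0,\mathcal K_0\rangle=(\chi_f,1)_\Gamma=\dim V_f^K .\tag{8}$$

By Frobenius reciprocity this is the multiplicity of $\mathcal H_f$ in $\mathcal K_0\boxtimes\overline{\mathcal K_0}$. By Section 5 there are no other summands and $\overline{\mathcal K_g}\cong\mathcal K_g$ for all $g$. This proves part (4).

(c) *General fusion.* For $\varphi\in R(G)$, let $[\varphi]$ be its image in the fusion ring. Put $\Phi(\varphi)=[\varphi]\boxtimes\mathcal K_0$, an element of the lattice with orthonormal basis $(\mathcal K_h)$. By Frobenius reciprocity and (8),

$$\langle\Phi(\varphi),\Phi(\varphi')\rangle=\langle[\overline{\varphi'}\varphi]\boxtimes\mathcal K_0,\mathcal K_0\rangle=(\varphi,\varphi')_\Gamma .$$

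So $\Phi$ is a well defined isometry on $R(G)|_{\Gamma'}$, and it satisfies $\Phi(\chi_f\varphi)=\mathcal H_f\boxtimes\Phi(\varphi)$.

We show by induction on the lexicographic order that each permissible $\psi_h$ lies in $R(G)|_{\Gamma'}$ and has $\Phi(\psi_h)=\mathcal K_h$. Regard $h$ as a signature of $G$. The weight $h$ of $K$ occurs once in $V_h$, and every weight $g$ of $K$ in $V_h$ satisfies $g_1+\dots+g_j\le h_1+\dots+h_j$ for all $j$. Hence

$$\chi_h|_K=\psi_h+\sum_gc_g\psi_g ,$$

where the $c_g$ are integers and the $g$ are permissible and precede $h$. By induction $\psi_h$ lies in $R(G)|_{\Gamma'}$, and

$$\Phi(\psi_h)=\mathcal H_h\boxtimes\mathcal K_0-\sum_gc_g\mathcal K_g .$$

This lattice vector has length one. By lower bound (c), its coefficient at $\mathcal K_h$ is positive. It is therefore equal to $\mathcal K_h$, which completes the induction.

Consequently

$$\mathcal H_f\boxtimes\mathcal K_h=\Phi(\chi_f\psi_h)=\bigoplus_g(\chi_f\psi_h,\psi_g)_\Gamma\,\mathcal K_g .$$

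Together with the truncation lemma, this proves part (2).

(d) *Normalisation.* Frobenius reciprocity gives $\langle\mathcal H_f\boxtimes\mathcal K_0,\mathcal K_h\rangle=\langle\mathcal H_f,\mathcal K_h\boxtimes\overline{\mathcal K_0}\rangle$. Multiply by $d(\mathcal H_f)d(\mathcal K_h)$ and sum over $f$ and $h$. Using (a) on the left and Section 5 on the right, we get

$$d(\mathcal K_0)\sum_fd(\mathcal H_f)^2=d(\mathcal K_0)\sum_hd(\mathcal K_h)^2 .$$

With the uniqueness obtained in (a), this proves part (3), and so the theorem. ∎

The constant $C$ can be written as a product. Since the $\psi_h$ are an orthonormal basis and $|\Gamma|=2\kappa^N$, we have $\sum_h\psi_h(t_0)^2=2\kappa^N/|\delta(t_0)|^2$. The corresponding untwisted identity [8, Chapter 13] is $\sum_f\chi_f(t_0)^2=2N\kappa^{2N-1}/|\delta_G(t_0)|^2$, where $\delta_G$ is the Weyl denominator of $G$. Dividing one by the other gives

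$$C=d(\mathcal K_0)=\sqrt{N\kappa^{N-1}}\ \prod_{1\le j<k\le N}\left(4\sin\frac{(k-j)\pi}{\kappa}\,\sin\frac{(2N+1-j-k)\pi}{\kappa}\right)^{-1}.$$
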